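\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\chr}{char}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Frobenius powers and the $a$-invariant]
{Frobenius powers, monomial bases, and the $a$-invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Kustin, Polini, and Ulrich on
$a$-invariants in an integral extension $A\subset B$ of graded
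domains. In the inseparable case, an induction by generic hyperplane
sections is replaced by an estimate for the degrees in one monomial
basis. The proof works in all dimensions at once, and it sharpens the
bound: $a(B)+\dim B$ takes the place of the regularity of $B$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the question of how large the $a$-invariant of a
graded domain can be in terms of that of an integral extension. Let
$k$ be a field and $A$ a positively graded Noetherian $k$-algebra,
with $A_0=k$, dimension $d$, and homogeneous maximal ideal $\m$. We
write $a(A)$ for the largest degree in which $H^d_\m(A)$ is nonzero,
and $\omega_A$ for the graded $k$-dual of this module. When $A$ is
standard graded, the description of regularity by local cohomology
gives $a(A)+d\leq \reg A$, with equality for Cohen-Macaulay rings.

We prove the following theorem. It is the main result of Kustin,
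Polini, and Ulrich \cite[Theorem~1.1]{KPU}, with a stronger third
part.

\begin{Theorem}\label{main}
Let $A\subset B$ be a homogeneous integral extension of
$d$-dimensional positively graded Noetherian domains over a perfect
field $k$, where $A$ is regular in codimension one. Let $q$ be the
inseparable degree of $\Quot(A)\subset \Quot(B)$.
\begin{enumerate}
\item If the field extension is separable, then $a(A)\leq a(B)$.
\item If $\chr k>0$, $d=2$, and $A$ is standard graded, then
$\lfloor a(A)/q\rfloor\leq a(B)$. This is an equality when, in
addition, $B$ is regular in codimension one and the field extension is
purely inseparable.
\item If $\chr k>0$ and $A$ is standard graded, then
\[
\left\lfloor \frac{a(A)+d-2}{q}\right\rfloor\leq a(B)+d-2 .
\]
In particular, if $B$ is standard graded too, then the left side is at
most $\reg B-2$.
\end{enumerate}
\end{Theorem}

Item (3) of \cite{KPU} is the last assertion, the one involving
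$\reg B$. The bound by $a(B)+d-2$ needs no standard grading on $B$,
and for $d=2$ it is the inequality in (2). It is attained in every
dimension $d\geq 2$ (Remark~\ref{sharp}).

The proof in \cite{KPU} has three stages. Item (1) is obtained from
the canonical class $\wedge^d\Omega_{A/k}\to\omega_A$. Item (2) comes
from comparing the Veronese subring $A^{(q)}$ with the ring $B^q$ of
$q$th powers. Item (3) is then reduced to (2) by induction on $d$. The
induction passes to a transcendental extension of $k$, cuts by a
generic linear form, applies a Bertini theorem, and uses Fitting
ideals to show that the inseparable degree does not grow.

Our proof has no induction and no hyperplane sections. We consider the
single ring $C=A[B^q]$ and show that
\begin{equation}\label{chain}
a(A)\ \leq\ a(C)\ \leq\ q\,a(B)+(d-1)(q-1).
\end{equation}
The first inequality comes from the trace, since $\Quot(C)$ is
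separable over $\Quot(A)$. For the second, $C$ has rank $q^{d-1}$ over
$B^q$, and we show that it contains that many independent monomials of
degree at most $(d-1)(q-1)$. Both (3) and the inequality in (2) are
restatements of \eqref{chain}.

Some of the ingredients are due to others. The use of the trace for
(1) is suggested in \cite[Remark~2.4]{KPU}, and Goel, Jeffries, and
Singh carry it out on local cohomology for rings of invariants
\cite[Proposition~4.1]{GJS}. Section~\ref{sec:sep} is their argument,
adapted to rings that need not be normal. The idea of adjoining $B^q$
and counting field degrees, and the use of the powers of a linear form
in dimension two, come from the proof of \cite[Theorem~3.1]{KPU}.
Bases obtained from a tower of simple extensions are classical in the
study of inseparability; see \cite{BM}, for example. Our contribution
is the degree estimate of Proposition~\ref{key}, which makes the
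reduction to dimension two unnecessary.

Theorem~\ref{main} is proved in Sections~\ref{sec:sep}--\ref{sec:two},
without appeal to any result of \cite{KPU}. Section~\ref{sec:app}
treats the descent of minimal multiplicity, which motivated that
paper, and its versions of the theorem for inclusions that are not
integral.

\section{The Separable Case}\label{sec:sep}

In this section $k$ may be any field. For a finitely generated graded
module $M$ over a $d$-dimensional positively graded Noetherian
$k$-algebra, put $H^d(M)=H^d_\m(M)$ and let $a(M)$ be its top degree.
Neither changes when scalars are restricted along a finite homogeneous
extension. Homogeneous maps have degree zero, and the zero module has
dimension $-\infty$. We begin with a standard observation.

\begin{Lemma}\label{top}
Let $\varphi:M\to N$ be a homogeneous map of such modules.
\begin{enumerate}
\item[(a)] If $\dim\coker\varphi<d$, then $H^d(\varphi)$ is
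surjective, and hence $a(N)\leq a(M)$.
\item[(b)] If $\varphi$ is injective and $\dim\coker\varphi\leq d-2$,
then $H^d(\varphi)$ is bijective.
\end{enumerate}
\end{Lemma}

\begin{proof}
Local cohomology vanishes above the dimension of a module. Thus $H^d$
is right exact, which gives (a), and the long exact sequence gives
(b).
\end{proof}

The next result contains Theorem~\ref{main}(1).

\begin{Theorem}\label{sep}
Let $A\subset B$ be a homogeneous integral extension of positively
graded Noetherian $k$-domains. If $A$ is regular in codimension one
and $\Quot(A)\subset\Quot(B)$ is separable, then there is a
homogeneous embedding $\omega_A\hookrightarrow\omega_B$, and
$a(A)\leq a(B)$.
\end{Theorem}

\begin{proof}
Let $d=\dim A$, let $\Tr$ be the trace of the field extension, and let
$Q$ be the graded ring obtained from $A$ by inverting all nonzero
homogeneous elements. Like every graded $Q$-module, $Q\otimes_AB$ has
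a homogeneous basis. In this basis, the matrix of multiplication by a
homogeneous element $b\in B$ has diagonal entries of degree $\deg b$.
So $\Tr$ restricts to a homogeneous $A$-linear map $B\to Q$, and
$N=A+\Tr(B)$ is a finitely generated graded $A$-module of rank one.

By separability $\Tr(B)\neq0$, so $\dim N/\Tr(B)<d$. Traces of
integral elements are integral, so $N_\p=A_\p$ whenever $A_\p$ is
normal, and therefore $\dim N/A\leq d-2$. Lemma~\ref{top} now gives
$H^d(B)\twoheadrightarrow H^d(N)\cong H^d(A)$, and both assertions
follow.
\end{proof}

\section{The General Case}\label{sec:gen}

We now prove \eqref{chain}. Let $k$ be a perfect field of
characteristic $p>0$ and $A\subset B$ a homogeneous inclusion of
positively graded Noetherian $k$-domains, both of dimension $d$. The
extension of quotient fields $K\subset L$ is finite; let $q$ be its
inseparable degree. Set
\[
B^q=\{b^q\mid b\in B\},\qquad C=A[B^q],\qquad E=\Quot(C)=KL^q .
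\]
Since $k$ is perfect, $B^q\subset C\subset B$ are finite extensions of
graded $k$-algebras. The Frobenius map $B\to B^q$ is a ring
isomorphism that multiplies degrees by $q$, so $a(B^q)=q\,a(B)$.

\begin{Lemma}\label{fields}
The field $E$ is the separable closure of $K$ in $L$, and
$[E:L^q]=q^{d-1}$.
\end{Lemma}

\begin{proof}
Let $E'$ be the separable closure. As $L$ is purely inseparable of
degree $q$ over $E'$, we have $L^q\subset E'$. Then $E\subset E'$ is
both separable and purely inseparable, so $E=E'$ and $[L:E]=q$. It
remains to recall that $[L:L^q]=q^d$. Indeed, if $F$ is generated over
$k$ by a transcendence basis of $L$, then $[F:F^q]=q^d$ and
$[L^q:F^q]=[L:F]$.
\end{proof}

\begin{Proposition}\label{key}
Suppose that $E$ is generated over $L^q$ by linear forms
$x_1,\dots,x_n$ of $A$, as it is when $A$ is standard graded. Then
\[
a(C)\leq q\,a(B)+(d-1)(q-1).
\]
\end{Proposition}

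\begin{proof}
If $q=1$, then $C=B$; so let $q>1$. Write $q_i$ for the degree of
$x_i$ over $L^q(x_1,\dots,x_{i-1})$. The monomials
\[
x^\alpha=x_1^{\alpha_1}\cdots x_n^{\alpha_n},\qquad 0\leq\alpha_i<q_i,
\]
form a basis of $E$ over $L^q$. We have $q_i\leq q$ because
$x_i^q\in L^q$, and $\prod q_i=q^{d-1}$ by Lemma~\ref{fields}. Thus
$q_i=q^{t_i}$ for real numbers $t_i\in[0,1]$ whose sum is $d-1$. By
convexity, $q^t-1\leq t(q-1)$ on $[0,1]$. Hence each of our monomials
satisfies
\[
\deg x^\alpha\ \leq\ \sum_i (q^{t_i}-1)\ \leq\ \sum_i t_i(q-1)
\ =\ (d-1)(q-1).
\]
The free $B^q$-module $M=\bigoplus_\alpha B^qx^\alpha$ is a graded
submodule of $C$ of full rank, so $\dim C/M<d$. By
Lemma~\ref{top}(a),
\[
a(C)\leq a(M)=a(B^q)+\max_\alpha\,\deg x^\alpha
\leq q\,a(B)+(d-1)(q-1). \qedhere
\]
\end{proof}

We deduce Theorem~\ref{main}(3). As in \cite[Theorem~4.1]{KPU}, the
larger ring need not be a domain.

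\begin{Theorem}\label{gen}
Let $A\subset B$ be a homogeneous integral extension of
$d$-dimensional positively graded Noetherian algebras over a perfect
field of positive characteristic. Suppose $A$ is a standard graded
domain that is regular in codimension one. Let $P$ be a
$d$-dimensional prime of $B$ and $q$ the inseparable degree of
$\Quot(A)\subset\Quot(B/P)$. Then
\begin{equation}\label{bound}
a(A)+d-1\leq q\,\bigl(a(B)+d-1\bigr).
\end{equation}
Equivalently, $\lfloor (a(A)+d-2)/q\rfloor\leq a(B)+d-2$; the right
side is at most $\reg B-2$ if $B$ is standard graded.
\end{Theorem}

\begin{proof}
The prime $P$ is minimal, hence homogeneous, and $P\cap A=0$ for
reasons of dimension. Since $a(B/P)\leq a(B)$ by Lemma~\ref{top}(a),
we may take $B$ to be a domain. By Lemma~\ref{fields},
Theorem~\ref{sep} applies to $A\subset C$ and gives $a(A)\leq a(C)$.
Together with Proposition~\ref{key} this is \eqref{chain}, which
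rearranges to \eqref{bound}. Finally, \eqref{bound} says that
$(a(A)+d-2)/q$ is strictly less than the integer $a(B)+d-1$.
\end{proof}

\section{The Two Dimensional Case}\label{sec:two}

Of Theorem~\ref{main}, only the equality in (2) is left to prove. We
keep the notation fixed at the start of Section~\ref{sec:gen}, and
write $C^{(q)}=\bigoplus_j C_{qj}$, with the grading inherited from
$C$. In dimension two a single linear form can replace the standard
grading.

\begin{Lemma}\label{two}
Suppose $d=2$ and $0\neq x\in A_1$. Then $E=L^q(x)$, and the finite
extension $B^q\subset C^{(q)}$ is birational.
\end{Lemma}

\begin{proof}
Sorting degrees modulo $q$ splits the $B^q$-module $C$ into $q$ direct
summands, the first of which is $C^{(q)}$. These contain
$1,x,\dots,x^{q-1}$, respectively. As $C$ is torsionfree of rank $q$
by Lemma~\ref{fields}, every summand has rank one, and these powers of
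$x$ form a basis of $E$ over $L^q$.
\end{proof}

\begin{Theorem}\label{dim2}
Suppose that $d=2$, that $B$ is integral over $A$, and that $A$ is
regular in codimension one with $A_1\neq0$. Then
$\lfloor a(A)/q\rfloor\leq a(B)$. If $B$ is regular in codimension one
and $K\subset L$ is purely inseparable, the two sides are equal.
\end{Theorem}

\begin{proof}
By Lemma~\ref{two}, Proposition~\ref{key} applies. Combining it with
Theorem~\ref{sep} as before, we get
$a(A)\leq a(C)\leq q\,a(B)+q-1$, which is the first claim.

Under the additional hypotheses we have
\[
q\,a(B)=a(B^q)\leq a(C^{(q)})\leq a(C)\leq a(A).
\]
The first inequality is Theorem~\ref{sep} for the birational extension
$B^q\subset C^{(q)}$, where $B^q\cong B$ is regular in codimension
one. The second holds because $C^{(q)}$ is a direct summand of $C$.
The third is Lemma~\ref{top}(a) for $A\subset C$, which is birational
since $E=K$. Thus $a(B)\leq\lfloor a(A)/q\rfloor$.
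\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{Remark}\label{sharp}
Equality occurs in \eqref{bound} for every $d\geq2$ and every power
$q$ of $p$. Let $k$ be algebraically closed and $R$ the homogeneous
coordinate ring of a smooth plane curve of degree $mq+2$, with
$m\geq0$. Take $A=R^q$ and $B=R^{(q)}$, and divide all degrees by $q$.
These are normal standard graded domains. The field $\Quot(R)$ has
degree $q^2$ over $\Quot(A)$ and degree $q$ over $\Quot(B)$, so the
extension $\Quot(A)\subset\Quot(B)$ is purely inseparable of degree
$q$. Now $a(A)=a(R)=mq-1$, and Theorem~\ref{dim2} gives $a(B)=m-1$.
After $d-2$ variables of degree one are adjoined to both rings, each
side of \eqref{bound} equals $mq$.
\end{Remark}

\section{Applications}\label{sec:app}

We first return to minimal multiplicity. For a standard graded
Cohen-Macaulay ring this property is equivalent to having regularity
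at most one; see \cite{EG}. Its descent
\cite[Corollary~5.2]{KPU} can be read off from \eqref{bound}, and only
the top local cohomology of $B$ plays a role.

\begin{Corollary}
In the setting of Theorem~\ref{main}, let $A$ be standard graded and
Cohen-Macaulay. If $a(B)\leq 1-d$, for instance if $B$ is standard
graded with $\reg B\leq1$, then $A$ has minimal multiplicity.
\end{Corollary}

\begin{proof}
By \eqref{bound}, or by Theorem~\ref{sep} in characteristic zero,
$a(A)+d-1\leq0$. Hence $\reg A=a(A)+d\leq1$.
\end{proof}

Theorems 2.2 and 3.1 of \cite{KPU} also allow certain inclusions that
are not integral. Proposition~\ref{key} does not use integrality, so
only the trace has to be replaced. For this step we use differential
forms, as \cite{KPU} does; the next statement and the idea of its
proof are taken from there.

We need the following standard facts \cite{KW,Li}. Let $R$ be a
reduced, equidimensional, finitely generated $\mathbb N$-graded
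algebra of dimension $d$ over a perfect field $k$, with $R_0$ finite
over $k$. Then $\omega_R$ is torsionfree and satisfies Serre's
condition $S_2$. On the regular locus of $R$ it is isomorphic,
compatibly with the grading, to the sheaf
$\Omega^d=\wedge^d\Omega_{R/k}$.

Write $A^{\rm unm}$ for $A$ modulo the intersection of the primary
components of zero of maximal dimension.

\begin{Proposition}\label{forms}
Let $A\subset B$ be a homogeneous inclusion of $d$-dimensional
positively graded Noetherian algebras over a perfect field. Suppose
that $P_1,\dots,P_s$ are minimal primes of $B$ whose contractions are
the $d$-dimensional primes of $A$, and that each extension
$\Quot(A/(P_i\cap A))\subset\Quot(B/P_i)$ is separable. Suppose also
that $\dim B/(JB+\bigcap P_i)\leq d-2$ for an ideal $J$ of $A$ with
$\Sing(A^{\rm unm})\subset V(JA^{\rm unm})$. Then there is a
homogeneous embedding $\omega_A\hookrightarrow\omega_B$.
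\end{Proposition}

\begin{proof}
Each $B/P_i$ has dimension $d$, by transcendence degree. Let $B'$ be
the product of their normalizations. Let $U$ be the regular locus of
$A^{\rm unm}$, and $W$ the set of regular points of $\Spec B'$ that
map into $U$. The complement of $W$ has codimension at least two. In
particular $U$ contains all generic points, so $A^{\rm unm}$ is
reduced. Restriction and pullback of forms give homogeneous maps
\[
\omega_A=\omega_{A^{\rm unm}}\longrightarrow\Gamma(U,\Omega^d)
\longrightarrow\Gamma(W,\Omega^d)=\omega_{B'}\longrightarrow\omega_B,
\]
where the second equality holds by $S_2$. The first map is injective
by torsionfreeness. The second is injective because, by separability,
it is an extension of scalars at each generic point. The third is dual
to the surjection that Lemma~\ref{top}(a) provides for $B\to B'$.
\end{proof}

The case $d=2$ of our last result is \cite[Theorem~3.1]{KPU}.

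\begin{Corollary}
Let $A\subset B$ be a homogeneous inclusion of $d$-dimensional
positively graded Noetherian algebras over a perfect field of positive
characteristic. Let $P$ be a minimal prime of $B$ with $P\cap A=0$,
and suppose $\dim B/(JB+P)\leq d-2$ for an ideal $J$ of $A$ with
$\Sing(A)\subset V(J)$. Let $q$ be the inseparable degree of
$\Quot(A)\subset\Quot(B/P)$. Then \eqref{bound} holds if $A$ is
standard graded, or if $d=2$ and $A_1\neq0$. In the latter case there
is a homogeneous embedding
$\omega_{A^{(q)}}\hookrightarrow\omega_{B^q}$.
\end{Corollary}

\begin{proof}
Lemma~\ref{top}(a), applied to $B\to B/P$ and to $B^q\to(B/P)^q$, lets
us assume that $B$ is a domain. Since $B$ is finite over $C=A[B^q]$,
we have $\dim C/JC\leq d-2$. Hence
$\omega_A\hookrightarrow\omega_C$ by Lemma~\ref{fields} and
Proposition~\ref{forms}. Now \eqref{bound} follows from
Proposition~\ref{key}, together with Lemma~\ref{two} in the second
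case.

In that case, restrict the embedding to degrees divisible by $q$. As
local cohomology commutes with taking Veronese submodules
\cite[Theorem~3.1.1]{GW}, this yields
$\omega_{A^{(q)}}\hookrightarrow\omega_{C^{(q)}}$. Finally,
$\omega_{C^{(q)}}\hookrightarrow\omega_{B^q}$ by Lemmas~\ref{two}
and~\ref{top}(a).
\end{proof}

\end{document}
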